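# Rescaled Local Asymptotic Normality under Minimal Smoothness and the Optimal Budget for Monte Carlo Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ning, Ionides and Ritov proved rescaled local asymptotic normality (RLAN) for models whose root density has four derivatives. They used it to build an efficient estimator from essentially $n^{3/2}$ Monte Carlo likelihood evaluations. We sharpen both results. Under a fourth-moment condition on the score, their expansion holds if and only if the root density and the Fisher information are twice continuously differentiable. We then determine how many evaluations efficiency requires. Under a moment condition on the Monte Carlo error, the optimal exponent of $n$ is $4/3$ for RLAN models and $8/7$ under their assumptions. When the likelihood ratio is differentiable in mean square, efficiency is attainable exactly when the number of evaluations per observation tends to infinity, however slowly.

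## 1. Introduction

### 1.1. Background and motivation

Let $Y_1,\dots,Y_n$ be i.i.d. with law $P_\theta$ and density $p_\theta$ with respect to a measure $\mu$, where $\theta$ lies in an open interval $\Theta$. Write $\mathbf l(\theta)=\sum_i\log p_\theta(Y_i)$. Local asymptotic normality (LAN) describes $\mathbf l$ at distance $n^{-1/2}$ from the true parameter [1]. If the likelihood must be simulated, Monte Carlo noise hides its shape at that distance.

Ning, Ionides and Ritov [2] therefore worked at distance $n^{-1/4}$. Their Theorem 2.3 expands $\mathbf l$ on this scale. Their Theorem 4.3 says that a cubic fitted to simulated log-likelihoods yields an efficient estimator when the number $m$ of simulations per observation satisfies $\sqrt n\ll m\ll n$. Two questions remain.

- **Which models admit the expansion?** The conditions in [2] involve four derivatives and six moments, and they are only sufficient.
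- **How much simulation is needed?** The threshold $m\gg\sqrt n$ also governs simulated maximum likelihood [3], where bias corrections relax it for smooth simulators [4]. Park [5] refines the polynomial metamodel, but its target can differ from the true parameter. Unbiased simulated scores remove the bias [6, 7, 8], but they need derivatives and draws from the conditional law of the latent variables. We know of no earlier determination of the optimal budget when, as in [2], only independent noisy likelihood values are available.

### 1.2. Our contributions

The paper answers these questions in turn.

**1. Necessary and sufficient smoothness.** Let $S_n$ be the normalized score sum and $\mathcal I$ the Fisher information.

**Definition 1.1.** A regular model has *RLAN* if, for a locally bounded function $\mathcal W$,
$$\mathbf l(\theta+tn^{-1/4})-\mathbf l(\theta)=n^{1/4}tS_n(\theta)-\tfrac12n^{1/2}t^2\mathcal I(\theta)+n^{1/4}t^3\mathcal W(\theta)+O_P(1),\tag{1.1}$$
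uniformly for $\theta$ in compact sets and bounded $t$. It has *sharp RLAN* if the last term equals
$$\tfrac12t^2T_n(\theta)+t^4\mathcal Q(\theta)+o_P(1),\qquad T_n(\theta)=n^{-1/2}\sum_i\{g_\theta(Y_i)-E_\theta g_\theta\},$$
with $\mathcal Q$ locally bounded and $g_\theta^2$ locally uniformly integrable.

RLAN is the property introduced in [2], and sharp RLAN is the form of their main theorem. Theorem 2.2 characterizes both under a side condition. Proposition 2.4 shows that some side condition is unavoidable.

**2. The optimal budget.** Theorem 4.3 gives an efficient estimator from $N_n$ likelihood evaluations in the following cases, under a moment condition on the evaluations.

| Hypothesis on the model | Sufficient budget |
|---|---|
| Regular | $N_n\gg n^2$ |
| RLAN | $N_n\gg n^{4/3}$ |
| Assumptions of [2] | $N_n\gg n^{8/7}$ |
| Likelihood ratio differentiable in $L_2(P_\theta)$ | $N_n\gg n$ |

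No procedure can lower any of these exponents, and the last condition is also necessary. The last row covers exponential families and their marginals.

The estimator replaces the score by $(p_{\theta+\delta}/p_\theta-1)/\delta$, the quantity behind the Chapman–Robbins bound [9]. Under absolute continuity it has mean zero for every $\delta$, so no polynomial approximation is needed. We estimate the ratio by randomized antithetic multilevel Monte Carlo [10, 11], which Goda and Ishikawa [12] applied to marginal likelihoods. We add a random cap that makes inverse moments of the evaluations unnecessary. The exponents have the form $\beta/(\beta-1)$ found by Polyak and Tsybakov [13] in noisy optimization, and our lower bound uses a local perturbation in the same spirit. Here $\beta$ measures the tail of the likelihood ratio.

### 1.3. Organization of the paper

Section 2 states the RLAN results, and Section 3 proves the main one. Section 4 treats Monte Carlo inference. The appendices contain the remaining proofs.

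## 2. RLAN for regular parametric models

### 2.1. Model setup

Put $s_\theta=\sqrt{p_\theta}$, and let $\|\cdot\|$ be the norm of $L_2(\mu)$. Every model in this paper is *regular*: $\theta\mapsto s_\theta$ is $C^1$ into $L_2(\mu)$, and $\mathcal I(\theta)=4\|\dot s_\theta\|^2>0$. The score is $\dot l=2\dot s/s$, and $S_n(\theta)=n^{-1/2}\sum_i\dot l_\theta(Y_i)$.

Unmarked $E$ and $P$ refer to $P_\theta$. Order symbols are uniform for $\theta$ in compact sets. A family $g_\theta$ is *locally uniformly integrable* (locally UI) if $E[|g_\theta|;|g_\theta|>\lambda]=o(1)$ as $\lambda\to\infty$.

We use the following facts about regular models [14, Section 2.1 and Appendix A]. The derivative $\dot s$ vanishes a.e. on $\{s=0\}$, $E\dot l=0$, $\dot l^2$ is locally UI, and LAN holds. If $\vartheta_n=\theta+O(n^{-1/2})$ is deterministic, then $P_{\vartheta_n}^n$ and $P_\theta^n$ are mutually contiguous, and
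$$S_n(\vartheta_n)=S_n(\theta)-\sqrt n(\vartheta_n-\theta)\mathcal I(\theta)+o_P(1).\tag{2.1}$$

For comparison, we record the hypothesis of [2].

**Assumption 2.1.** The map $\theta\mapsto s_\theta$ is $C^4$, and $E|s^{(j)}/s|^{q_j}$ is locally bounded for $(q_1,q_2,q_3,q_4)=(6,3,2,1)$.

**Remark 2.1.** In [2] these moments are stated to be finite at each $\theta$. Some uniformity is needed. A $N(\theta,1)$ variable together with an independent Bernoulli$(\theta^4)$ variable meets the pointwise conditions but violates the necessary condition (d) below at $\theta=-h$.

### 2.2. The main result

Consider the following conditions.

- **(a)** $\theta\mapsto\dot s_\theta$ is locally Lipschitz.
- **(b)** $\mathcal I'$ exists and is locally Lipschitz.
- **(c)** $E\dot l^4$ is locally bounded.
- **(d)** For each compact $\Theta_0\subset\Theta$, $\displaystyle\lim_{\epsilon\downarrow0}\limsup_{h\to0}\sup_{\theta\in\Theta_0}h^{-4}P_\theta(p_{\theta+h}\le\epsilon p_\theta)=0$.

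**Theorem 2.2.**

1. Conditions (a)–(d) imply RLAN, with $\mathcal W=\frac1{12}E\dot l^3-\frac14\mathcal I'$.
2. Under RLAN, (d) holds and (a), (b), (c) are equivalent. Thus a model satisfying any one of (a), (b), (c) has RLAN if and only if it satisfies all four conditions.
3. Suppose $\dot l^4$ is locally UI. Then sharp RLAN holds if and only if both $\theta\mapsto s_\theta$ and $\mathcal I$ are $C^2$. In that case one may take $g=\ddot l:=2\ddot s/s-\frac12\dot l^2$, and
$$\mathcal Q=\tfrac1{24}\big(E\ddot l^2+4E\dot l^2\ddot l+E\dot l^4-2\mathcal I''\big).$$

**Remark 2.2.** Assumption 2.1 implies the conditions in part 3. The integrability of $\dot l^4$ is the Lindeberg-type condition behind the uniform central limit theorem for $\sum_i\dot l^2(Y_i)$, which is itself part of the conclusion of [2, Theorem 2.3].

**Remark 2.3.** For a natural exponential family with cumulant function $A$, our formulas give $\mathcal W=-A'''/6$ and $\mathcal Q=-A''''/24$, as they must. The cubic coefficient in the arXiv text of [2] simplifies instead to $\frac1{12}E\dot l^3-\frac3{16}\mathcal I'$. The discrepancy arises in item 7 of Section 3.3 there, where a fourth-order term is recorded as a third-order term.

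**Corollary 2.3.** For a regular location model $p_\theta=p(\cdot-\theta)$ on $\mathbb R$, RLAN and sharp RLAN are each equivalent to $\sqrt p$ belonging to the Sobolev space $H^2$.

*Proof.* Here $\mathcal I$ is constant, so RLAN implies (a), which means $u=\sqrt p\in H^2$. Conversely, let $u\in H^2$. Then $s$ is $C^2$. Integration by parts and the Cauchy–Schwarz inequality give, as in [15],
$$\int\frac{u'^4}{(u+\epsilon)^2}=3\int\frac{u'^2u''}{u+\epsilon},\qquad\text{hence}\qquad\int\frac{u'^4}{(u+\epsilon)^2}\le9\int u''^2 .$$
Letting $\epsilon\downarrow0$ gives $E\dot l^4<\infty$. The law of $\dot l$ does not depend on $\theta$, so part 3 applies. ∎

One might hope that RLAN is always equivalent to (a)–(d). This is false.

**Proposition 2.4.** There is a regular model with RLAN in which (a), (b) and (c) all fail.

*Proof.* See Appendix A. ∎

Lemma 3.5 gives a less explicit criterion that needs no side condition.

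## 3. Developing a proof of Theorem 2.2

### 3.1. A truncated log-likelihood ratio

For small $h$, let $r=p_{\theta+h}/p_\theta$, with $r=\infty$ where $p_\theta=0$. Define
$$\Lambda=\log r,\quad x=h\dot l,\quad D=\Lambda-x,\quad\rho=s_{\theta+h}-s_\theta-h\dot s_\theta,\quad w=\rho/s_\theta .$$
Subscripts $(\theta,h)$ are added when needed. Put
$$G=\{p_\theta>0,\ |x|\le1,\ |D|\le1\},\qquad\pi=(P_\theta+P_{\theta+h})(G^c),$$
$$\eta=\pi+E\big[|x|^3\wedge|x|^5\big]+E\big[(|x|+|D|)D^2;G\big].$$
The set $\{p_{\theta+h}>e^2p_\theta\}$ is disjoint from $G_{\theta+h,-h}$, so
$$\pi\le(1+e^2)P_\theta(G^c_{\theta,h})+P_{\theta+h}(G^c_{\theta+h,-h}).\tag{3.1}$$
Splitting according to whether $|x|\le1$ gives
$$E[|x|^j;G^c]\le\eta\quad(j=1,2,3),\qquad\text{and hence}\qquad\int_{G^c}\rho^2d\mu\le C\eta.\tag{3.2}$$
On $G$, the identity $w=e^{(x+D)/2}-1-x/2$ gives
$$w=\tfrac12D+\tfrac18x^2+O\big((|x|+|D|)(|D|+x^2)\big),\qquad x^2\le C(|w|+|D|).\tag{3.3}$$
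Conversely, let $v=|w|+x^2$. Since $D=2\log(1+x/2+w)-x$, there is an absolute constant $c>0$ such that
$$v\le c\quad\Longrightarrow\quad G\text{ holds and }D=2w-\tfrac14x^2+O(v^{3/2}).\tag{3.4}$$

### 3.2. Preliminary analysis

The first two lemmas are classical; see [16] for the first. Both are proved in Appendix B.

**Lemma 3.1.** Let $Z_{n1},\dots,Z_{nn}$ be i.i.d. copies of a variable $Z=Z_n$ with values in $[-\infty,\infty)$. Then $\sum_iZ_{ni}=O_P(1)$ if and only if
$$nE[Z^2\wedge1]=O(1),\qquad nE[Z;|Z|\le1]=O(1),\qquad\lim_{R\to\infty}\limsup_nnP(|Z|>R)=0.$$
If $\sum_iZ_{ni}=o_P(1)$, then $nE[Z^2\wedge1]\to0$.

We apply this along arbitrary sequences $(\theta_n,t_n)$ with $h=t_nn^{-1/4}$. Every small $h$ has this form with $1\le|t_n|\le2$, so the conclusions are uniform statements as $h\to0$.

**Lemma 3.2.** Let $\Phi$ take values in a Banach space, and suppose
$$\Phi(\theta+h)=\Phi(\theta)+\sum_{j=1}^ka_j(\theta)h^j/j!+o(|h|^k)$$
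locally uniformly. Then $\Phi$ is $C^k$ and $\Phi^{(j)}=a_j$. If the remainder is $O(|h|^{k+1})$, then $a_k$ is locally Lipschitz.

The next lemma extracts a tail bound on the score from the condition
$$E[D^2\wedge1]=O(h^4).\tag{R1}$$

**Lemma 3.3.** If (R1) holds, then $P(|\dot l|>\lambda)=O(\lambda^{-4})$ and $\eta=O(h^4)$.

*Proof.* Let $h=4/\lambda$ and $A=\{p_\theta>0,\ \dot l_\theta>\lambda,\ |D|\le1\}$. On $A$ we have $\Lambda>3$, so $P_\theta(A)\le e^{-3}P_{\theta+h}(A)$. Also $\Lambda_{\theta+h,-h}<-3$ on $A$, so either $|D_{\theta+h,-h}|>1$ or $\dot l_{\theta+h}>\lambda/2$. By (R1),
$$P_\theta(\dot l_\theta>\lambda)\le e^{-3}P_{\theta+4/\lambda}(\dot l_{\theta+4/\lambda}>\lambda/2)+C\lambda^{-4}.$$
Fix a large $\lambda_0$ and iterate $k$ times, where $\lambda2^{-k}\in[\lambda_0,2\lambda_0)$. The parameter moves by at most $4/\lambda_0$, so it stays in a fixed compact set. Since $e^3>16$,
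$$P_\theta(\dot l_\theta>\lambda)\le e^{-3k}+C\lambda^{-4}\sum_{j\ge0}(16e^{-3})^j=O(\lambda^{-4}).$$
The lower tail is symmetric.

Now (3.1) gives $\pi=O(h^4)$. Integrating $P(|x|>u)\le Ch^4u^{-4}$ bounds the second term of $\eta$, and (R1) bounds the third. ∎

The following identity is what allows two derivatives to replace four.

**Lemma 3.4.** Suppose $E|\dot l|^3<\infty$. Put $F_h=E[\dot l^4;|x|\le1]$ and $\Gamma=\iint\|\dot s_a-\dot s_b\|^2\,da\,db$, with $a$ and $b$ ranging between $\theta$ and $\theta+h$. Then
$$E[D;G]=-\frac h2\int_\theta^{\theta+h}\mathcal I+\Gamma+\frac{h^3}{12}E\dot l^3+\frac14E[x^2D;G]+\frac{h^4}{32}F_h+O(\eta).\tag{3.5}$$

*Proof.* On $G$ we have $|\Lambda|\le2$, and therefore
$$\Lambda=(e^\Lambda-1)-2(e^{\Lambda/2}-1)^2+\tfrac1{12}\Lambda^3+\tfrac1{32}\Lambda^4+O(|\Lambda|^5).$$
Take expectations on $G$. The first term contributes $P_{\theta+h}(G)-P_\theta(G)=O(\pi)$. The second contributes $-2\|s_{\theta+h}-s_\theta\|^2+O(\pi)$, and polarization gives
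$$2\|s_{\theta+h}-s_\theta\|^2=2\iint\langle\dot s_a,\dot s_b\rangle\,da\,db=\frac h2\int_\theta^{\theta+h}\mathcal I-\Gamma .$$
Since $\Lambda=x+D$ and $|x|^3|D|\le|x|^5+|x|D^2$, the remaining terms equal
$$\tfrac1{12}x^3+\tfrac14x^2D+\tfrac1{32}x^4+O\big(|x|^5+(|x|+|D|)D^2\big).$$
Finally, $Ex=0$ and (3.2) give $E[x;G]=O(\eta)$ and $E[x^3;G]=Ex^3+O(\eta)$, while $E[x^4;G]=h^4F_h+O(\pi)$. ∎

**Lemma 3.5.** RLAN holds if and only if (R1), (d) and the following condition hold, with $\mathcal W$ locally bounded:
$$E[D;G]=-\tfrac12h^2\mathcal I+h^3\mathcal W+O(h^4).\tag{R2}$$

*Proof.* The remainder in (1.1) is a sum of $n$ copies of $Z=D+\frac12h^2\mathcal I-h^3\mathcal W$. Since $Z-D$ is a constant of order $h^2$, the first condition of Lemma 3.1 is (R1). Assume it holds.

By Lemma 3.3, both $G$ and $\{|Z|\le1\}$ have complements of probability $O(h^4)$, and $Z$ is bounded on each. So the second condition is (R2).

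For $R>2$ we have $P(|x|>R)\le Ch^4R^{-4}$ and $P(\Lambda>R)\le e^{-R}\pi\le Ce^{-R}h^4$. So the third condition concerns only the lower tail of $\Lambda$, and it is (d). ∎

### 3.3. Proof of Theorem 2.2

**Part 1.** Conditions (a) and (c) give $Ev^2=O(h^4)$. By (3.4), $D^2\wedge1\le Cv^2$, so (R1) holds. Under (R1), (a) and (c), the quantities $\Gamma$, $E[x^2D;G]$, $h^4F_h$ and $\eta$ are all $O(h^4)$. Hence
$$E[D;G]=-\frac h2\int_\theta^{\theta+h}\mathcal I+\frac{h^3}{12}E\dot l^3+O(h^4).\tag{3.6}$$
With (b), this is (R2) for the stated $\mathcal W$. Lemma 3.5 completes the proof.

**Part 2.** RLAN gives (R1), (R2), (d) and $\eta=O(h^4)$. Note that $F_h\uparrow E\dot l^4$ as $|h|\downarrow0$.

*(c) implies (a) and (b).* By (3.2) and (3.3), $\|\rho\|^2\le CE[D^2+x^4;G]+C\eta=O(h^4)$. Lemma 3.2 gives (a), so (3.6) holds. Comparison with (R2) shows that $\int_\theta^{\theta+h}\mathcal I$ is a quadratic polynomial in $h$ up to $O(|h|^3)$. Lemma 3.2, applied to a primitive of $\mathcal I$, gives (b).

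*(a) implies (c).* By (3.3), $h^4F_h\le C(\|\rho\|^2+E[D^2;G])+\pi=O(h^4)$.

*(b) implies (c).* Add (3.5) for $h$ and for $-h$, and compare with (R2). The cubic terms cancel, and $\frac h2\int_{\theta-h}^{\theta+h}\mathcal I=h^2\mathcal I+O(h^4)$ by (b). Moreover $\Gamma\ge0$ and $|E[x^2D;G]|\le Ch^4F_h^{1/2}$. Thus $F_h\le C(1+F_h^{1/2})$, and $F_h$ is bounded.

**Part 3.** Since $\dot l^4$ is locally UI, we have $P(|x|>1)=o(h^4)$, $E[|x|^3\wedge|x|^5]=o(h^4)$ and $F_h=E\dot l^4+o(1)$. Consider the following property of a family $g$ with $g^2$ locally UI:
$$P(G^c)=o(h^4),\qquad E\big(D1_G-\tfrac12h^2g\big)^2=o(h^4).\tag{S}$$
The proof has three steps.

*Step 1: (S) implies that $s$ is $C^2$ and $g=\ddot l$. Given (S), sharp RLAN with this $g$ holds if and only if $\mathcal I$ is $C^2$.*

The variable $\omega=(|x|+|D|)1_G$ is bounded by $2$ and tends to zero in probability. By (S) and uniform integrability, $E[\omega(D^2+x^4);G]=o(h^4)$. With (3.1), this gives $\eta=o(h^4)$. Then (3.2) and (3.3) yield
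$$\big\|\rho-h^2s_\theta\big(\tfrac14g+\tfrac18\dot l^2\big)\big\|=o(h^2).$$
By Lemma 3.2, $s$ is $C^2$ with $\ddot s=s(\frac12g+\frac14\dot l^2)$. So $g=\ddot l$ and $\Gamma=\frac16h^4\|\ddot s\|^2+o(h^4)$. Also $E[x^2D;G]=\frac12h^4E\dot l^2\ddot l+o(h^4)$. Substituting in (3.5),
$$E[D;G]=-\frac h2\int_\theta^{\theta+h}\mathcal I+\frac{h^3}{12}E\dot l^3+\frac{h^4}{24}\big(E\ddot l^2+4E\dot l^2\ddot l+E\dot l^4\big)+o(h^4).\tag{3.7}$$
For $h=tn^{-1/4}$, all observations lie in $G$ with probability tending to one. Chebyshev's inequality and (S) then give
$$\mathbf l(\theta+h)-\mathbf l(\theta)=n^{1/4}tS_n+\tfrac12t^2T_n+nE[D;G]+o_P(1).$$
If $\mathcal I$ is $C^2$, Taylor expansion in (3.7) gives sharp RLAN with the stated coefficients. Conversely, sharp RLAN and (3.7) make $\int_\theta^{\theta+h}\mathcal I$ a cubic polynomial in $h$ up to $o(|h|^3)$. Then $\mathcal I$ is $C^2$ by Lemma 3.2.

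*Step 2: sharp RLAN implies (S).*

Add a constant to $g$ so that $Eg=-\mathcal I$; this leaves $T_n$ unchanged. The $o_P(1)$ remainder is then a sum of copies of $Z=D-\frac12h^2g-h^3\mathcal W-h^4\mathcal Q$. Hence $E[Z^2\wedge1]=o(h^4)$.

Since $P(h^2|g|>1)=o(h^4)$, the set $G'=G\cap\{|Z|\le1\}$ has complement of probability $o(h^4)$. The quantity $|D1_G-\frac12h^2g|$ is at most $|Z|+O(|h|^3)$ on $G'$, and at most $1+h^2|g|$ elsewhere. This gives (S).

*Step 3: if $s$ is $C^2$, then (S) holds with $g=\ddot l$.*

First, $\ddot s_\theta=0$ a.e. on $A=\{s_\theta=0\}$. Indeed, along a sequence $h\to0$ we have $s_{\theta+h}/h^2\to\ddot s_\theta/2$ and $\dot s_{\theta+h}/h\to\ddot s_\theta$ a.e. on $A$. So $h\dot l_{\theta+h}\to4$ a.e. on $A\cap\{\ddot s_\theta\ne0\}$, and Fatou's lemma gives
$$\tfrac14\int_A\ddot s_\theta^2\,d\mu\le\liminf h^{-4}P_{\theta+h}(|h\dot l_{\theta+h}|>1)=0.$$

Next, $(\ddot s/s)^2$ is locally UI. To see this, let $\theta_k\to\theta$ and $\lambda_k\to\infty$, and pass to a subsequence along which $s_{\theta_k}$ and $\ddot s_{\theta_k}$ converge a.e. The indicators of $A_k=\{|\ddot s_{\theta_k}|>\lambda_ks_{\theta_k}\}$ tend to zero a.e. outside $A$. Therefore
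$$\int_{A_k}\ddot s_{\theta_k}^2\,d\mu\le2\|\ddot s_{\theta_k}-\ddot s_\theta\|^2+2\int_{A_k}\ddot s_\theta^2\,d\mu\to0.$$

Taylor's theorem gives $E(w-\frac12h^2\ddot s/s)^2=o(h^4)$. Hence $Ev^2=O(h^4)$, and $E[v^2;v>\epsilon]=o(h^4)$ for every $\epsilon>0$. By (3.4), $P(G^c)\le P(v>c)=o(h^4)$ and
$$\big|D1_G-2w+\tfrac14x^2\big|\le Cv\min(v^{1/2},1).$$
These bounds give (S). ∎

## 4. The optimal budget for Monte Carlo inference

### 4.1. Setting and result

A *call* specifies an index $i$ and a parameter $\vartheta$. It returns a fresh random variable $\hat p\ge0$ whose law depends only on $(Y_i,\vartheta)$ and whose mean is $p_\vartheta(Y_i)$. One importance weight in [2] is one call.

A *procedure with budget* $N_n$ receives the data and a starting value $\theta_n^*$. It makes at most $N_n$ calls, chosen adaptively and possibly at random, and returns $\hat\theta_n$. It has no other access to the model. It is *efficient* if
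$$\sqrt n(\hat\theta_n-\theta)\Rightarrow N(0,1/\mathcal I(\theta))$$
for every $\theta$ and every starting sequence with $\theta_n^*-\theta=O_P(n^{-1/2})$. As in [2], the starting value is given; Remark 4.2 weakens this requirement.

For $\alpha\in(2,4]$, let $M_\vartheta(y)$ be the $\alpha$th moment of $\hat p/p_\vartheta(y)$, taken to be $1$ if $p_\vartheta(y)=0$. Write $M=M_\theta+M_{\theta+h}$.

**Definition 4.1.** For $2\le\beta\le\infty$, the class $\mathfrak M_\beta$ consists of the regular models and evaluators satisfying two conditions.

- **(T)** There are sets $A=A_{\theta,h}\supset\{p_\theta=0\}$ with $P_{\theta+h}(A)=O(|h|^\beta)$ and $E[r^2;\{r>2\}\setminus A]=o(h^2)$.
- **(M)** For some $\alpha\in(2,4]$, $E\big[(1+r\wedge|h|^{2-\beta})^2M\big]=O(1)$.

For $\beta=\infty$, read $|h|^\beta=0$, $|h|^{2-\beta}=\infty$ and $1/(\beta-1)=0$.

Condition (T) implies $E(r\wedge|h|^{2-\beta})^2=O(1)$, so it implies (M) whenever $M$ is bounded. The evaluations may vanish with positive probability, and their law need not be smooth in $\vartheta$.

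**Lemma 4.2.** Condition (T) holds

1. with $\beta=2$ in every regular model;
2. with $\beta=4$ under RLAN;
3. with $\beta=8$ under Assumption 2.1;
4. with $\beta=\infty$ if $P_{\theta+h}\ll P_\theta$ and $E\{(r-1)/h-\dot l\}^2=o(1)$.

*Proof.* See Appendix C. ∎

The hypothesis in part 4 holds in the interior of an exponential family. By the conditional Jensen inequality, it passes from a complete-data model to the observed-data model.

**Theorem 4.3.** Let $2\le\beta\le\infty$.

1. If $N_n/n^{\beta/(\beta-1)}\to\infty$, there is a procedure with budget $N_n$, depending only on $\beta$ and $(N_n)$, such that throughout $\mathfrak M_\beta$
$$\sqrt n(\hat\theta_n-\theta)=S_n(\theta)/\mathcal I(\theta)+o_P(1).$$
2. If $\beta>2$ and $N_n/n^{\beta/(\beta-1)}\not\to\infty$, every procedure with budget $N_n$ fails to be efficient for some member of $\mathfrak M_\beta$ with bounded $M$. That member can be chosen to have sharp RLAN if $\beta>4$, and to satisfy Assumption 2.1 if $\beta>8$.

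Part 1 and Lemma 4.2 give the table in Section 1.2. Letting $\beta$ decrease to $2$, $4$ and $8$ in part 2 shows that the first three exponents are optimal. The case $\beta=\infty$ gives the last row.

### 4.2. The estimator

Fix a nondecreasing concave $C^2$ function $\phi$ with $\phi(u)=u$ on $[0,1]$ and $\phi$ constant on $[2,\infty]$. For $K\ge2$, put $f(u)=K\phi(u/K)$. Then $u\wedge K\le f(u)\le\min(u,2K)$.

**Lemma 4.4.** Given $m\ge1$ and $K\ge2$, there is an algorithm that makes calls at $(i,\theta)$ and $(i,\theta+h)$ and returns a variable $R$ with the following properties. Conditionally on $Y_i$, whenever $p_\theta(Y_i)>0$ and $M<\infty$,
$$\mathbb ER=f(r),\qquad\operatorname{Var}R\le\frac{C(1+f(r))^2M}{m},\qquad\mathbb E[\text{number of calls}]\le Cm(1+f(r))^2M.$$
The algorithm does not depend on $\alpha$, and $C$ depends only on $\alpha$ and $\phi$.

*Proof.* See Appendix D. ∎

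Write $N_n=a_nn^{\beta/(\beta-1)}$, where $a_n\to\infty$, and set
$$\delta=a_n^{-1/8}n^{-1/(2\beta-2)},\qquad m=\lceil a_n^{1/2}n^{1/(\beta-1)}\rceil,\qquad K=\max(2,\delta\sqrt n).$$
Then $\delta\to0$, $m\delta^2\to\infty$, $\sqrt n\,\delta^{\beta-1}\to0$ and $nm=o(N_n)$.

Round $\theta_n^*$ to the nearest point $\vartheta$ of $n^{-1/2}\mathbb Z$. For each $i$, obtain $R_i$ from Lemma 4.4 at the parameters $\vartheta$ and $\vartheta+\delta$. Define
$$\psi_i=\frac{R_i-1}{\delta},\qquad\hat\theta_n=\vartheta+\frac{\sum_i\psi_i}{\sum_i\psi_i^2}.\tag{4.1}$$
If the budget runs out or (4.1) is undefined, return $\theta_n^*$.

*Proof of Theorem 4.3, part 1.* First let $\vartheta=\vartheta_n=\theta+O(n^{-1/2})$ be deterministic. Work under $P_\vartheta$, with $h=\delta$.

Regularity gives $Ew^2=o(\delta^2)$ and $P(|x|>2/5)=o(\delta^2)$. Since $\sqrt r=1+x/2+w$, it follows that $P(r>2)=o(\delta^2)$. We claim that
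$$E[(r\wedge K)^2;r>2]=o(\delta^2),\tag{4.2}$$
$$P_{\vartheta+\delta}(r>K)=o(\delta/\sqrt n),\tag{4.3}$$
$$E[(1+f(r))^2M]=O(1).\tag{4.4}$$
If $K=2$, then (4.2) has just been shown. Otherwise, by (T), its left side is at most $o(\delta^2)+\delta\sqrt n\,O(\delta^\beta)=o(\delta^2)$. The left side of (4.3) is at most $O(\delta^\beta)+o(\delta^2)/K$, which has the stated order. Finally, (4.4) follows from (M), because eventually $K\le2+\delta^{2-\beta}$.

We have $P_{\vartheta+\delta}(r\le K)\le Ef(r)\le1$, so (4.3) gives $E\psi_i=o(n^{-1/2})$. By Lemma 4.4 and (4.4),
$$E(\psi_i-\dot l_\vartheta(Y_i))^2\le\frac C{m\delta^2}+E\Big(\frac{f(r)-1}\delta-\dot l\Big)^2 .$$
On $\{r\le2\}$, the last bracket equals $(\sqrt r+1)w/\delta+(\sqrt r-1)\dot l/2$. This tends to zero in mean square, because $r\to1$ in probability and $\dot l^2$ is locally UI. On $\{r>2\}$, the contribution vanishes by (4.2) and uniform integrability. Therefore
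$$n^{-1/2}\sum_i\psi_i=S_n(\vartheta)+o_P(1),\qquad n^{-1}\sum_i\psi_i^2=\mathcal I(\theta)+o_P(1).$$
The expected number of calls is $O(nm)=o(N_n)$, so the budget suffices with probability tending to one.

The conditional law of the calls given the data does not involve the true parameter. Contiguity therefore transfers these statements to $P_\theta$, and (2.1) gives the claimed expansion.

For a random start we use Le Cam's discretization argument. Outside an event of arbitrarily small probability, $\vartheta$ takes a bounded number of deterministic values within $O(n^{-1/2})$ of $\theta$. A union bound finishes the proof. ∎

**Remark 4.1.** Under RLAN, Appendix C gives $P_{\theta+h}(r>2)=O(h^4)$. So (4.2)–(4.4) hold with $\beta=4$ and $K=2$ under the weaker moment condition $EM=O(1)$.

**Remark 4.2.** A starting value with an arbitrarily slow known rate suffices, if a lower bound $\mathcal I_0\le\mathcal I(\theta)$ is known. Put $b=4/\sqrt{\mathcal I_0}$. For large $j$, the estimator based on $4^j$ observations maps any start within $b2^{-j}$ of $\theta$ to a point within $b2^{-j-1}$, with probability at least $0.9$.

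Suppose half of the data provide a start within $b2^{-j_0}$ with probability tending to one, where $j_0\to\infty$. Let $J$ be maximal with $4^J\le n/6$. For $j=j_0,\dots,J$, move to the median of $2(J-j)+1$ such estimates from fresh blocks, limiting the move to $2b2^{-j}$.

Given an accurate input, stage $J-i$ fails with probability at most $0.4^i$. If all stages before $J-i$ succeed, the final error is $O(2^in^{-1/2})$. The output is therefore $\sqrt n$-consistent. The stages use fewer than $n/2$ observations and, taking $a_n$ nondecreasing, $O(N_n)$ calls.

### 4.3. The lower bound

We use models whose likelihoods nearly agree on the observable points, although their true parameters differ by $n^{-1/2}$.

**Lemma 4.5.** Let $2<\beta\le\infty$. There are constants $C$ and $\bar n$, depending only on $\beta$, with the following property. Given integers $n_0\ge\bar n$ and $n_{j+1}\ge4n_j$, put $\tau_k=\sum_{j<k}n_j^{-1/2}$ for $0\le k\le\infty$. There are regular models $\mathbf P_k$ on $\Theta=(-1,1)$, with $\mathbf P_k$ depending only on $(n_j)_{j<k}$, such that:

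1. in $\mathbf P_k$ at $\theta=\tau_k$, the observation is $N(0,1)$ and $\mathcal I=1$;
2. $|\log p^{(k)}_\theta(y)-\log p^{(\infty)}_\theta(y)|^2\le Cn_k^{-\beta/(\beta-1)}$ for all finite $k$, all $\theta$ and all $y\in\mathbb R$;
3. each $\mathbf P_k$ satisfies (T), has sharp RLAN if $\beta>4$, and satisfies Assumption 2.1 if $\beta>8$.

*Proof.* See Appendix E. ∎

*Proof of Theorem 4.3, part 2.* Suppose $N_n\le Ln^{\beta/(\beta-1)}$ for all $n$ in an infinite set $\mathcal N$. Use the evaluator $\hat p=p_\vartheta(y)\exp(\sigma\xi-\sigma^2/2)$, where $\xi\sim N(0,1)$ and $\sigma^2=25CL$. It has bounded $M$, so all models of Lemma 4.5 belong to $\mathfrak M_\beta$. Suppose a procedure is efficient in all of them.

Choose the $n_k\in\mathcal N$ recursively. Given $\mathbf P_k$, take the true parameter and the starting value both equal to $\tau_k$. The standard normal distribution function exceeds $0.84$ at $1$. By efficiency, we can therefore choose an admissible $n_k$ with
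$$\Pr\big(\hat\theta_{n_k}\le\tau_k+n_k^{-1/2}\big)\ge0.8.$$

Compare this experiment with $\mathbf P_\infty$ at the true parameter $\tau_\infty$, using the same sample size and starting value. The data have the same law in both. By the chain rule, the Kullback–Leibler divergence between the full transcripts is at most
$$N_{n_k}\,\frac{Cn_k^{-\beta/(\beta-1)}}{2\sigma^2}\le\frac1{50}.$$
By Pinsker's inequality, their total variation distance is at most $0.1$. Since $\tau_\infty\ge\tau_k+n_k^{-1/2}$, we obtain $\Pr(\hat\theta_{n_k}\le\tau_\infty)\ge0.7$ in $\mathbf P_\infty$ for every $k$.

The starting values satisfy $|\tau_k-\tau_\infty|\le2n_k^{-1/2}$. Efficiency in $\mathbf P_\infty$ therefore forces these probabilities to tend to $1/2$, a contradiction. ∎

**Remark 4.3.** For finite $\beta$, the lower bound relies on calls being made only at observed points, as in [2]. If one can also simulate observations, the centering idea of McFadden [17] applies. Take $K=2$, and subtract from each $\psi_i$ the average of $nk_n$ copies computed from simulated observations. This makes (4.3) unnecessary. Letting $k_n$, $m\delta^2$ and $1/\delta$ grow slowly, any $N_n\gg n$ then suffices in every regular model with $EM=O(1)$.

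**Remark 4.4.** We treat a scalar parameter and i.i.d. data. The endpoint $\alpha=2$ is not covered. For the first three rows of the table, we determine the optimal exponent but do not exclude a gain by a subpolynomial factor.

## References

[1] L. Le Cam. *Asymptotic Methods in Statistical Decision Theory.* Springer, 1986.

[2] N. Ning, E. L. Ionides and Y. Ritov. Scalable Monte Carlo inference and rescaled local asymptotic normality. *Bernoulli* 27 (2021), 2532–2555. Numbering follows arXiv:2007.00723.

[3] L.-F. Lee. Asymptotic bias in simulated maximum likelihood estimation of discrete choice models. *Econometric Theory* 11 (1995), 437–483.

[4] D. Kristensen and B. Salanié. Higher-order properties of approximate estimators. *J. Econometrics* 198 (2017), 189–208.

[5] J. Park. Scalable simulation-based inference for implicitly defined models using a metamodel for Monte Carlo log-likelihood estimator. arXiv:2311.09446.

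[6] V. Hajivassiliou and D. McFadden. The method of simulated scores for the estimation of LDV models. *Econometrica* 66 (1998), 863–896.

[7] S. Lee, Y. Liao, M. H. Seo and Y. Shin. SAUSS: Stochastic approximation with unbiased simulated scores for limited dependent variable models. arXiv:2608.25304.

[8] D. T. Frazier, R. Loaiza-Maya and D. Nibbering. Scalable likelihood-based inference for limited dependent variable models. arXiv:2608.13851.

[9] D. G. Chapman and H. Robbins. Minimum variance estimation without regularity assumptions. *Ann. Math. Statist.* 22 (1951), 581–586.

[10] C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. *Oper. Res.* 63 (2015), 1026–1043.

[11] J. Blanchet and P. W. Glynn. Unbiased Monte Carlo for optimization and functions of expectations via multi-level randomization. *Proc. Winter Simulation Conference*, 2015.

[12] T. Goda and K. Ishikawa. Multilevel Monte Carlo estimation of log marginal likelihood. arXiv:1912.10636.

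[13] B. T. Polyak and A. B. Tsybakov. Optimal order of accuracy of search algorithms in stochastic optimization. *Problems Inform. Transmission* 26 (1990), 126–133.

[14] P. J. Bickel, C. A. J. Klaassen, Y. Ritov and J. A. Wellner. *Efficient and Adaptive Estimation for Semiparametric Models.* Johns Hopkins University Press, 1993.

[15] P.-L. Lions and C. Villani. Régularité optimale de racines carrées. *C. R. Acad. Sci. Paris* 321 (1995), 1537–1541.

[16] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Chapters IX and XVII. Wiley, 1971.

[17] D. McFadden. A method of simulated moments for estimation of discrete response models without numerical integration. *Econometrica* 57 (1989), 995–1026.

## Appendix A. Proof of Proposition 2.4

Let $\varphi$ be smooth and supported in $[-2,2]$, with $\varphi(u)=u$ on $[-1,1]$. For $\theta$ near zero, an observation consists of independent variables $X_0\sim N(\nu(\theta),1)$ and $X_k\sim\text{Poisson}(\lambda_k(\theta))$, $k\ge1$, where
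$$\nu(\theta)=\theta+\frac{\theta^3\log_2|\theta|}{24},\qquad\lambda_k(\theta)=16^{-k}e^{\varphi(2^k\theta)}.$$
The model is regular, because $\nu'>0$ and $(\nu,(\sqrt{\lambda_k})_k)$ is $C^1$ into $\mathbb R\times\ell_2$. At $\theta=0$, the Poisson parts of the score have fourth cumulants $2^{4k}16^{-k}=1$, so $E\dot l^4=\infty$. By Theorem 2.2, it remains to prove RLAN.

Let $d_0$ and $d_k$ be the remainders after the linear Taylor polynomials in $h$ of $\nu(\theta+h)$ and $\varphi(2^k(\theta+h))$. Put $\Psi(a,b)=e^{\varphi(a+b)}-e^{\varphi(a)}\{1+\varphi(a+b)-\varphi(a)\}$, which is bounded with bounded derivatives. Then
$$\operatorname{Var}D=d_0^2+\sum_k\lambda_kd_k^2,\qquad-ED=\tfrac12\{\nu(\theta+h)-\nu(\theta)\}^2+\sum_k16^{-k}\Psi(2^k\theta,2^kh).$$
Let $\Xi_k$ be the remainder of the $k$th summand in $-ED$ after its cubic Taylor polynomial in $h$. Put $z=|\theta|+|h|$. There are three cases.

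- If $2^kz\le1$, then $d_k=0$ and $\Xi_k=\frac1{24}h^4\{1+O(2^kz)\}$.
- If $2^kz>1$ and $2^k|h|>1/2$, then $\lambda_kd_k^2=O(4^{-k}h^2)$ and $\Xi_k=O(2^{-k}|h|^3)$. Both sum to $O(h^4)$.
- Otherwise both quantities are $O(h^4)$, and they vanish unless $1/2<2^k|\theta|\le3$.

Since $d_0=O(h^2)$, we get $\operatorname{Var}D=O(h^4)$. Also $\sum_k\Xi_k=-\frac1{24}h^4\log_2z+O(h^4)$.

The integral form of Taylor's remainder gives
$$\nu(\theta+h)-\nu(\theta)=h\nu'+\tfrac12h^2\nu''+\tfrac1{24}h^3\log_2z+O(|h|^3).$$
Since $(\nu'-1)\log z$ is bounded, the Gaussian term of $-ED$ is a cubic in $h$ plus $\frac1{24}h^4\log_2z+O(h^4)$. The logarithms cancel, so $ED=-\frac12h^2\mathcal I+h^3\mathcal W+O(h^4)$ with $\mathcal W$ bounded. Chebyshev's inequality gives (1.1). ∎

## Appendix B. Proofs of Lemmas 3.1 and 3.2

**Lemma 3.1.** For sufficiency, truncate at $R$ and apply Chebyshev's inequality.

For necessity, tightness forces $nP(Z=-\infty)\to0$, so we may assume $Z$ is finite. Let $\varphi_n$ be its characteristic function. Tightness gives $u_0>0$ with $|\varphi_n(u)^n-1|\le1/2$ for $|u|\le u_0$ and large $n$. Taking continuous logarithms, we get $n|1-\varphi_n(u)|\le C|\varphi_n(u)^n-1|$ on this range.

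Averaging the real part over $[0,u_0]$ gives the first condition and the final assertion. Averaging it over $[0,2/R]$ gives the third condition. The imaginary part at $u_0$ gives the second, because $|\sin(u_0Z)-u_0Z1_{\{|Z|\le1\}}|\le C(Z^2\wedge1)$. ∎

**Lemma 3.2.** The polynomials approximating $\Phi$ around $\theta$ and around $\theta+h$ differ by $o(|h|^k)$ between these two points. By equivalence of norms on polynomials of degree at most $k$, their $j$th derivatives differ there by $o(|h|^{k-j})$. Thus
$$a_j(\theta+h)=\sum_{i=j}^ka_i(\theta)\frac{h^{i-j}}{(i-j)!}+o(|h|^{k-j}).$$
So $a_j'=a_{j+1}$ for $j<k$, and $a_k$ is continuous. Under the stronger hypothesis, the same argument gives $a_k(\theta+h)-a_k(\theta)=O(|h|)$. ∎

## Appendix C. Proof of Lemma 4.2

For parts 1 and 2, take $A=\{r>2\}$. In any regular model, $P_{\theta+h}(A)\le C\|s_{\theta+h}-s_\theta\|^2=O(h^2)$. Under RLAN, (R1) and Lemma 3.3 give
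$$P_{\theta+h}(A)\le P_{\theta+h}(\Lambda_{\theta+h,-h}<-\log2)=O(h^4).$$

For part 3, positivity removes the odd-order terms:
$$s_{\theta+h}\le s_{\theta+h}+s_{\theta-h}=2s_\theta+h^2\ddot s_\theta+\rho_4,\qquad\|\rho_4\|=O(h^4).$$
The set $A_1=\{s_{\theta+h}\le2|\rho_4|\}$ has $P_{\theta+h}(A_1)=O(h^8)$. Up to a null set it contains $\{s_\theta=0\}$, since $\ddot s_\theta$ vanishes there by Step 3 of Section 3.3.

Outside $A_1$ we have $\sqrt r\le4+2h^2\xi$, where $\xi=|\ddot s/s|$. So $A_2=\{\xi>h^{-4}\}\setminus A_1$ satisfies
$$P_{\theta+h}(A_2)\le36h^4E[\xi^2;\xi>h^{-4}]\le36h^8E\xi^3 .$$
Outside $A=A_1\cup A_2$ we have $r^2\le C(1+h^4\xi^3)$. Since $P(r>2)=o(h^2)$, condition (T) follows.

For part 4, take $A=\{p_\theta=0\}$ and use $E[r^2;r>2]\le4E[(r-1)^2;r>2]=o(h^2)$. ∎

## Appendix D. Proof of Lemma 4.4

All expectations are conditional on $Y_i$. Write $f_0=f(r)$. The function $f$ satisfies $f(2u)\le2f(u)$ and $uf'(u)+u^2|f''(u)|\le Cf(u)$, uniformly in $K$.

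**Batches.** A *batch of size* $N$ makes $N$ calls at each of the two parameters. Its *value* is $f$ applied to the ratio of the two averages, with division by zero read as $\infty$.

Let $a$ and $b$ be the averages at $\theta$ and $\theta+h$ divided by their means, with $b=1$ if its mean is zero. Put $\varepsilon=\max(|a-1|,|b-1|)$. The Marcinkiewicz–Zygmund inequality gives
$$\mathbb E\varepsilon^\alpha\le C\omega_N,\qquad\omega_N:=MN^{-\alpha/2}.$$
Call the batch *accurate* if $\varepsilon\le1/3$. Its value $f(rb/a)$ then lies in $[f_0/2,2f_0]$. On $[2/3,4/3]^2$, the first and second derivatives of $(a,b)\mapsto f(rb/a)$ are bounded by $Cf_0$.

**Caps.** Draw independent batches of sizes $4^kN$, for $k=0,1,\dots$. Stop at the first index $k=\kappa$ whose value is at most $2^k$, and set $U_N=2^{\kappa+2}$.

If the last batch is accurate, then $U_N\ge2f_0$. Batch $k$ is inaccurate with probability at most $C\omega_N2^{-k\alpha}$. Hence
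$$\Pr(U_N<2f_0)\le C\omega_N.$$
Let $k_0\ge0$ be minimal with $2^{k_0}\ge2f_0$. For $k\ge k_0$, the event $\kappa>k$ forces batch $k$ to be inaccurate. Since $\alpha>2$,
$$\mathbb E[4^\kappa;\kappa>k_0]\le C\omega_N\sum_{k\ge k_0}4^{k+1}2^{-k\alpha}\le C\omega_N .$$
Consequently, for any event $\mathcal B$,
$$\mathbb E[U_N^2;\mathcal B]\le C(1+f_0)^2\Pr(\mathcal B)+C\omega_N.\tag{D.1}$$
A cap uses at most $CN4^\kappa$ calls, so its expected cost is at most $CN(1+f_0)^2M$.

**The base estimate.** Let $Z_N$ be the minimum of $U_N$ and the value of an independent batch of size $N$. If that batch is accurate and $U_N\ge2f_0$, then $|Z_N-f_0|\le Cf_0\varepsilon$. The complementary event has probability at most $C\omega_N$. By (D.1) and $\mathbb E\varepsilon^2\le CM/N$,
$$\mathbb E(Z_N-f_0)^2\le C(1+f_0)^2M/N.\tag{D.2}$$

**The corrections.** For $l\ge1$, put $N=2^{l-1}m$. Draw two batches of size $N$, with values $V_1,V_2$ and errors $\varepsilon_1,\varepsilon_2$, and let $V$ be the value of the pooled batch. With independent caps, set
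$$\Delta_l=V\wedge U_{2N}-\tfrac12(V_1\wedge U_N+V_2\wedge U_N).$$
Then $\mathbb E\Delta_l=\mathbb EZ_{2N}-\mathbb EZ_N$.

Suppose both batches are accurate and both caps are at least $2f_0$. The caps are then inactive. The pooled pair $(a,b)$ is the midpoint of the other two, so the linear Taylor terms cancel and $|\Delta_l|\le Cf_0(\varepsilon_1^2+\varepsilon_2^2)$. On this event $\varepsilon_j^4\le\varepsilon_j^\alpha$.

The complementary event has probability at most $C\omega_N$, and on it $|\Delta_l|\le\max(U_N,U_{2N})$. By (D.1),
$$\mathbb E\Delta_l^2\le C(1+f_0)^2M(2^lm)^{-\alpha/2}.\tag{D.3}$$

**The output.** Independently choose level $l\ge1$ with probability $q_l=l^{-2}2^{-l}$, and return $R=Z_m+\Delta_l/q_l$. With the remaining probability, return $R=Z_m$.

By (D.3) and $\alpha>2$, we have $\sum_l\mathbb E\Delta_l^2/q_l\le C(1+f_0)^2M/m$. Together with (D.2), this gives the variance bound. The means telescope, so $\mathbb ER=\lim_l\mathbb EZ_{2^lm}=f_0$. The cost bound follows from $\sum_lq_l2^l<\infty$. ∎

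## Appendix E. Proof of Lemma 4.5

Write $\epsilon_j=n_j^{-1/2}$. The sample space is $\mathbb R\cup\{*\}$. For functions $B_k\ge0$ with $B_k(\tau_k)=0$, specified below, let $\mathbf P_k$ consist of the laws
$$P_\theta=e^{-B_k(\theta)}N(\theta-\tau_k,1)+(1-e^{-B_k(\theta)})\delta_* .$$
Take the dominating measure $e^{c_k}N(-\tau_k,1)+\delta_*$, where $c_k=\sum_{j<k}\epsilon_j\tau_j$. For real $y$,
$$\log p^{(k)}_\theta(y)=\theta y-\tfrac12\theta^2-H_k(\theta),\qquad H_k(\theta)=B_k(\theta)-\sum_{j<k}\epsilon_j(\theta-\tau_j).$$
If $\beta=\infty$, take $B_k=0$. These are normal location models with $|H_k-H_\infty|\le4\epsilon_k$, and all claims follow.

**Construction for finite $\beta$.** Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For a small constant $\gamma>0$, put
$$d_j=(\epsilon_j/\gamma)^{1/(\beta-1)},\qquad\chi_j(\theta)=\chi\big((\theta-\tau_j)/d_j\big),$$
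$$\zeta_j(\theta)=\epsilon_j(\theta-\tau_j)+|\theta-\tau_j|^\beta-|\theta-\tau_{j+1}|^\beta .$$
Since $\beta>2$, we can choose $\bar n$ so that $4\epsilon_j\le d_j\le1/4$ for all $j$. Define
$$B_k(\theta)=|\theta-\tau_k|^\beta+\sum_{j<k}(1-\chi_j(\theta))\zeta_j(\theta).$$
Telescoping gives $H_k=|\theta|^\beta-\sum_{j<k}\chi_j\zeta_j$. The mean value theorem gives $|\chi_j\zeta_j|\le C\epsilon_jd_j$. So $|H_k-H_\infty|\le C\epsilon_kd_k$, which is claim 2.

**Bounds on $B_k$.** Put $z=|\theta-\tau_k|$. For $j<k$ we have $|\tau_k-\tau_j|\le2\epsilon_j\le d_j/2$, so $B_k(\tau_k)=0$. Where $1-\chi_j\ne0$, we have $d_j\le2z$, and the distance from $\theta$ to any point of $[\tau_j,\tau_{j+1}]$ is comparable to $z$. Where a derivative of $\chi_j$ is nonzero, also $z\le3d_j$. Hence, for $0\le i\le4$,
$$\big|\{(1-\chi_j)\zeta_j\}^{(i)}\big|\le C\epsilon_jz^{1-i}\,1_{\{d_j\le2z\}},$$
with $C$ independent of $\gamma$. The $\epsilon_j$ decrease geometrically, so $\sum_{d_j\le2z}\epsilon_j\le2\gamma(2z)^{\beta-1}$. For small $\gamma$, it follows that $B_k$ is $C^4$ away from $\tau_k$, with
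$$B_k\ge\tfrac12z^\beta,\qquad|B_k^{(i)}|\le Cz^{\beta-i}\quad(0\le i\le4).$$

**Properties of the models.** The mass $b=1-e^{-B_k}$ of the atom satisfies
$$b\asymp z^\beta,\qquad b^{(i)}=O(z^{\beta-i}),\qquad(\sqrt b)^{(i)}=O(z^{\beta/2-i}).$$
Thus $s$ is $C^i$ whenever $i\le4$ and $\beta>2i$. For such $i$, the moment $E|s^{(i)}/s|^q$ is locally bounded whenever $iq\le\beta$.

The information is $\mathcal I=e^{-B_k}(1+B_k'^2)+b'^2/b$, where the last term is zero at $\tau_k$. It is positive and equals $1$ at $\tau_k$, which gives regularity and claim 1.

If $\beta>4$, then $\mathcal I$ is $C^2$ and $E|\dot l|^\beta$ is locally bounded, so Theorem 2.2 gives sharp RLAN. If $\beta>8$, Assumption 2.1 holds.

Finally, take $A=\{*\}$ if $r(*)>2$, and $A=\emptyset$ otherwise. Since $|(\log b)'|\le C/z$, the first case forces $z\le C|h|$. So $P_{\theta+h}(A)=O(|h|^\beta)$. On $\mathbb R$ we have $r\le e^{|h|(|y|+C)}$, and the Gaussian tail gives $E[r^2;\{r>2\}\setminus A]=o(h^2)$. This is (T). ∎
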